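\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{mainThm}{Theorem}
\newtheorem{mainConj}[mainThm]{Conjecture}
\renewcommand{\themainThm}{\Alph{mainThm}}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\Aff}{\mathbb A}
\newcommand{\Sch}{\mathbb S}\newcommand{\Gr}{\mathbf G}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
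\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}
\newcommand{\fX}{\mathfrak X}\newcommand{\fY}{\mathfrak Y}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\rk}{rk}

\title[A Calabi--Yau pair of degrees 180 and 30]{A Simply Connected Picard Rank 1
Calabi--Yau Pair of Degrees 180 and 30}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From five general quadrics in $\PP^4$ we construct two Calabi--Yau threefolds.
One has degree 180 and lies in a moduli space of Kronecker modules. The other has
degree 30 and is a Pfaffian locus in $G(3,5)$. Both are simply connected, with
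torsion-free cohomology and Hodge numbers $h^{1,1}=1$, $h^{2,1}=26$. We prove
that they are derived equivalent and not birational. Hence the Fourier--Mukai
pair of degrees 33 and 21, which Kapustka, Rampazzo and Samal suggested might be
the last one of Picard rank 1, is not the last even among simply connected
threefolds. The equivalence comes from a gauged linear sigma model with group
$(GL_3\times SL_2)/\{\pm1\}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Birational Calabi--Yau threefolds have equivalent derived categories
\cite{Bri02}, but the converse fails. The failure is hardest to produce in Picard
rank 1, where there is no fibration along which to take a relative
Fourier--Mukai transform. It is also of particular interest there: the mirror
family should have a single parameter, and the two threefolds should appear at
two of its points of maximal unipotent monodromy (MUM points). Kapustka, Rampazzo
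and Samal \cite{KRS} count four deformation families of such pairs, including
their own.

\subsubsection*{The Pfaffian--Grassmannian pair}
These are linear sections of $G(2,7)$ and of its projective dual. They have
degrees 42 and 14, and $h^{2,1}=50$. The pair was found by R{\o}dland \cite{Rod},
and the equivalence is proved in \cite{BC,Kuz,ADS}.

\subsubsection*{The Hosono--Takagi pair}
A Reye congruence and a double quintic symmetroid have degrees 35 and 10, and
$h^{2,1}=26$ \cite{HT}. The first has fundamental group $\Z/2$.

\subsubsection*{Intersections of two copies of $G(2,5)$}
Here both threefolds have degree 25, and $h^{2,1}=51$ \cite{OR,BCP}.

\subsubsection*{The pair of degrees 33 and 21}
This is the subject of \cite{KRS}, and has $h^{2,1}=52$. The authors of
\cite{KRS} saw no further candidate in the tables of Calabi--Yau operators, and
asked whether their pair is the last.

\subsection*{Relationship with physics}
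Pairs of this kind are expected to be the two phases of a gauged linear sigma
model (GLSM). In the model of Hori and Tong \cite{HoTo} for the first pair, a
group $SU(2)$ remains unbroken in one phase, and this produces the Pfaffian
variety. The same happens in our model, but with fifteen doublets in place of
seven and over a Grassmannian in place of a projective space.

\subsection{Results}
Let $V\simeq\C^5$, and let $L\subset\Sym^2V^\vee$ be a general five-dimensional
space of quadrics. We attach two varieties to $L$.

Let $N$ be the 18-dimensional moduli space of stable $3\times2$ matrices with
entries in $V$. Define $X\subset N$ by requiring the three $2\times2$ minors to
lie in $L^\perp\subset\Sym^2V$. Define $Y\subset G(3,L)$ to be the locus of nets
$\langle P_1,P_2,P_3\rangle$ for which the skew-symmetric $15\times15$ matrix
\begin{equation}\label{eq:toeplitz}
\begin{pmatrix}0&P_3&-P_2\\-P_3&0&P_1\\P_2&-P_1&0\end{pmatrix}
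\end{equation}
has rank at most 12.

\begin{mainThm}\label{thm:A}
The varieties $X$ and $Y$ are smooth, simply connected Calabi--Yau threefolds
with torsion-free integral cohomology. If $H$ is the ample generator of the
Picard group, their invariants are
\[
\begin{array}{c|cccc}
 &H^3&c_2\cdot H&h^{1,1}&h^{2,1}\\\hline
X&180&120&1&26\\
Y&30&60&1&26
\end{array}
\]
They are not birational.
\end{mainThm}

\begin{mainThm}\label{thm:B}
There is an exact equivalence
$D^b(\operatorname{coh}X)\simeq D^b(\operatorname{coh}Y)$.
\end{mainThm}

The invariants show that this pair differs from the four above. It is made from
the same five quadrics as the Hosono--Takagi pair and has the same Hodge numbers,
but its degrees are different. As $X$ and $Y$ are simply connected, the pair is
also not a quotient of another pair by a free group action. To our knowledge both
families of threefolds are new.

The ingredients have earlier histories. Tj{\o}tta \cite{Tjo} studied Calabi--Yau
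threefolds in the analogue of $N$ for $\dim V=3$. The matrix
\eqref{eq:toeplitz} goes back to E.~Toeplitz, and Ottaviani \cite{Ott} used it to
study secant varieties. Our proof of Theorem~\ref{thm:B} follows the general plan
of Addington, Donovan and Segal \cite{ADS}. On the Pfaffian side we pass to a
Borel subgroup and reach a blow-up, an idea we take from \cite{KRS}. The main new
point is the window category. It is defined by a grade restriction at the origin
together with a second one along matrices of rank one, and the main work is to
lift every brane to it.

We do not compute Gromov--Witten invariants, so the following remains open.

\begin{mainConj}
There is a family of Calabi--Yau threefolds with $h^{1,1}=26$ and $h^{2,1}=1$
which is mirror to $X$ at one MUM point and to $Y$ at another.
\end{mainConj}

\subsection{Plan of the Paper}
Section~\ref{sec:geom} constructs the threefolds. Section~\ref{sec:branes}
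collects the facts about branes that we need, and Section~\ref{sec:glsm} describes
the GLSM. In Section~\ref{sec:functor} we define the window and compare it with
both phases. Section~\ref{sec:proof} proves the main theorems, using two
appendices for the numerical invariants of $X$ and for the fundamental groups. No
step relies on computer algebra.

\subsection*{Notations \& Conventions}
The ground field is $\C$. Grassmannians and projective bundles parameterize
subspaces. We write $D(-)$ for the bounded derived category and $\Sch^\mu$ for
the Schur functor of a non-increasing sequence $\mu$, whose sum is $|\mu|$. A
quadric $q\in\Sym^2V^\vee$ is also viewed as a map $V\to V^\vee$. We often use
the following case of Bott's theorem. If $\cU$ is the tautological bundle on
$G(3,n)$, then $\Sch^\alpha\cU^\vee$ has only $H^0$ when $\alpha_3\ge0$, and it
is acyclic exactly when some $\alpha_i+3-i$ lies in $[3-n,-1]$.

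\section{Two Calabi--Yau Threefolds from Five Quadrics}\label{sec:geom}

Let $A$ have basis $e_1,e_2,e_3$, let $S$ have symplectic basis $s_+,s_-$, and
put
\[
W=V\otimes S,\qquad G=(GL(A)\times SL(S))/\{\pm1\},\qquad
\Aff=\Hom(A,W)\oplus(\Lambda^2A\otimes L).
\]
Write a point of $\Aff$ as $(Q,P)$. We view $Q$ as a $3\times2$ matrix with rows
$Q_i=Q(e_i)=a_i\otimes s_++b_i\otimes s_-$ and columns $a,b\in A^\vee\otimes V$.
For $(i,j,k)$ cyclic, let $m_i=a_jb_k-a_kb_j\in\Sym^2V$, and let $P_i\in L$ be
the coefficient of $e_j\wedge e_k$ in $P$. The function
\begin{equation}
w(Q,P)=\sum_iP_i(m_i)=\omega_P(a,b)
\end{equation}
is $G$-invariant. Here $\omega_P$ is the skew form \eqref{eq:toeplitz} on
$A^\vee\otimes V$. The critical points of $w$ are given by
\begin{equation}\label{eq:crit}
P_ia_j=P_ja_i,\qquad P_ib_j=P_jb_i,\qquad m_i\in L^\perp\qquad\text{for all }i,j.
\end{equation}
The first two conditions say that $a,b\in\ker\omega_P$.

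\subsection{The Kronecker Calabi--Yau Family}
The matrix $Q$ is \emph{stable} if its rows are linearly independent and every
non-trivial combination of its columns has rank at least 2 in $A^\vee\otimes V$.
The group $G\simeq(GL_3\times GL_2)/\C^*$ acts freely on stable matrices. The
quotient $N$ is a smooth rational Fano variety of dimension 18, with
$\Pic N=\Z H$ and $K_N=-5H$, where $H=(\det A)^{-2}$ \cite{FRS}.

Let $F=\Lambda^2A^\vee$, a bundle of rank 3 on $N$ with determinant $H$. A
$2\times2$ matrix of linear forms with zero determinant has dependent rows or
dependent columns. So the minors of a stable matrix are independent. They embed
$F^\vee$ in $\Sym^2V\otimes\cO$, and $F$ is generated by $\Sym^2V^\vee$. The
variety $X$ is the zero locus of the resulting section of $F\otimes L^\vee$.

We assume that $L$ satisfies three conditions.
\begin{enumerate}
\item[(G1)] This section is transverse to the zero section.
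\item[(G2)] No non-zero quadric in $L$ has rank at most 2.
\item[(G3)] For $0\ne v\in V$, put $L_v=\{q\in L: qv=0\}$ and
$V_v=\{u\in V: uv\in L^\perp\}$. Then the map $L_v\otimes V_v\to V^\vee$,
$q\otimes u\mapsto qu$, is injective.
\end{enumerate}
A general $L$ does so. Condition (G1) follows from global generation, and (G2)
holds because quadrics of rank at most 2 have codimension 6. Condition (G3) says
that $L\otimes\cO\to V^\vee\otimes\cO(1)$ on $\PP(V)$ is transverse to the rank
strata. This holds in general since $\Sym^2V^\vee$ generates
$V^\vee\otimes\cO(1)$.

\begin{proposition}\label{prop:X}
$X$ is a smooth connected threefold with $K_X=0$, $H_1(X,\Z)=0$, $H_2(X,\Z)=\Z$
and $\Pic X=\Z H$.
\end{proposition}

\begin{proof}
By (G1) and adjunction, it suffices to prove $H_j(N,X;\Z)=0$ for $j\le3$. The
minors define a proper map
\begin{equation}\label{eq:p}
p:\Tot(F^\vee\otimes L)\to\Sym^2V\otimes L,\qquad
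p(Q,P)=\sum m_i\otimes P_i,
\end{equation}
from a variety of dimension 33. We claim that it is semismall away from the zero
section. For a subspace $R\subset\Sym^2V$ of dimension $r$, let $N_R\subset N$ be
the locus where $R$ lies in the span of the minors. We must show that the triples
$(R,x,x')$ with $x,x'\in N_R$ form a set of dimension at most $33-5r$.

If $r=3$, then $N_R$ is finite because $H$ is ample, and the dimension is 18.

If $r=2$, choose bases with $R=\langle m_1,m_2\rangle$. Then $R$ lies in the
ideal $(a_3,b_3)$. When $a_3,b_3$ are independent, $x$ is determined by $R$ and
$\langle a_3,b_3\rangle$. If $R$ has no common factor, this shows that $N_R$ is
finite, and we get dimension at most 20. The remaining pencils
$R=v\langle u_1,u_2\rangle$ depend on 10 parameters. For these, the plane
$\langle a_3,b_3\rangle$ contains $v$ or equals $\langle u_1,u_2\rangle$, so it
has at most 3 parameters. When $a_3,b_3$ are dependent, we can take
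$a=(a_1,a_2,v)$ and $b=(u_1,u_2,0)$. Here $(a_1,a_2)$ matters only up to scale
and modulo $(v,0),(0,v),(u_1,u_2)$. Thus $\dim N_R\le6$, and we get at most
$10+12=22$.

If $r=1$, say $R=\langle m_3\rangle=\langle q\rangle$, the third row has 10
parameters, and the subgroup of $G$ preserving $\langle e_1,e_2\rangle$ has
dimension 10. So $\dim N_R$ is at most the dimension of the set of linear maps
$V^\vee\to\mathrm{Mat}_{2\times2}$ that pull $\det$ back to a non-zero multiple
of $q$. Let $\rho=\rk q$. On a complement of the radical of $q$, such a map is a
conformal embedding, which gives $1+\dim O_4-\dim O_{4-\rho}$ parameters. It
sends the radical to an isotropic subspace of the orthogonal complement. For
$\rho=4,3,2,1$ we find $\dim N_R\le7,\ 7,\ 6+3,\ 4+5$. The quadrics of these
ranks have $13,11,8,4$ parameters up to scale. The totals are $27,25,26,22$, and
the claim follows.

The function $w$ is the composite of $p$ with a linear form. By homogeneity, the
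smooth 32-fold $\{w=1\}$ therefore has a proper semismall map to an affine space.
Such a variety has the homotopy type of a CW complex of dimension at most 32
\cite[II.1.1*]{GM}. It is an affine bundle over $N\setminus X$. Hence
$H_j(N,X)=H^{36-j}(N\setminus X)=0$ for $j\le3$.
\end{proof}

\subsection{The Pfaffian Calabi--Yau Family}
Let $\cT$ be the tautological bundle on $G(3,L)$, let $h$ be the Pl\"ucker class,
and put $\cE=\cT^\vee\otimes V$. The forms $\omega_P$ descend to
\[
\omega:\Lambda^2\cE\to\cO(h),\qquad
\omega(f\otimes v,f'\otimes v')=f\wedge f'\wedge(vv')|_{\cT}.
\]
The locus $Y$ is where $\omega$ has corank at least 3.

\begin{lemma}\label{lem:unstable}
Let $P_1,P_2,P_3$ span a net with no non-zero quadric of rank at most 2. Let $Q$
be unstable, with independent columns lying in $\ker\omega_P$. Then after acting
by $G$ we have
\[
a=(0,0,v),\qquad v\neq0,\qquad P_1v=P_2v=0,\qquad(b_1,b_2)\ne0.
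\]
\end{lemma}

\begin{proof}
If the rows are dependent, assume $Q_3=0$. By \eqref{eq:crit} all entries lie in
$\ker P_3$, which has dimension at most 2. The columns then span a pencil of
$2\times2$ matrices, and one of these has rank 1. So in every case we may assume
$a=(0,0,v)$, and \eqref{eq:crit} gives $P_1v=P_2v=0$. If $b_1=b_2=0$, it also
gives $P_1b_3=P_2b_3=0$. Then $\langle P_1,P_2\rangle$ is a pencil of quadrics on
the three-dimensional space $V/\langle v,b_3\rangle$, and has a member of rank at
most 2.
\end{proof}

\begin{lemma}\label{lem:transverse}
Let $L$ be arbitrary, and let $U=\langle P_1,P_2,P_3\rangle\in Y$. Suppose that
$w$ has no critical point $(Q,P)$ in which the columns of $Q$ are independent.
Then $\omega$ has corank 3 at $U$ and is transverse there to the corank 3
stratum.
\end{lemma}

\begin{proof}
Let $K=\ker\omega_P$. The derivative of $\omega$ is a map
$T_UG(3,L)\to\Lambda^2K^\vee$. A decomposable vector $a\wedge b$ in the kernel of
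its transpose gives a critical point. If $\dim K\ge5$, then $G(2,K)$ has
dimension at least 6, so it meets this kernel, which has codimension at most 6.
Hence $\dim K=3$. Now every vector of $\Lambda^2K$ is decomposable, so the
derivative is surjective.
\end{proof}

\begin{proposition}\label{prop:Y}
The form $\omega$ has corank at most 3 everywhere and is transverse to the corank
3 stratum. The locus $Y$ is a smooth connected threefold with $K_Y=0$,
$H^1(\cO_Y)=0$, $h^3=30$ and $c_2\cdot h=60$.
\end{proposition}

\begin{proof}
Suppose $(Q,P)$ is critical, $P$ has rank 3, and the columns of $Q$ are
independent. By (G1), $Q$ is unstable. Put it in the form of
Lemma~\ref{lem:unstable}. By \eqref{eq:crit}, the tensor
$P_1\otimes b_2-P_2\otimes b_1$ is a non-zero element of $L_v\otimes V_v$ mapping
to zero. This contradicts (G3). So Lemma~\ref{lem:transverse} gives the first
assertion.

The Pfaffian complex \cite{BE} is therefore a resolution
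\begin{equation}\label{eq:BE}
0\to\cO(-5h)\to\cE(-3h)\to\cE^\vee(-2h)\to\cO\to\cO_Y\to0,
\end{equation}
and it gives $K_Y=0$. For $k=0,1,2$, the bundles $\cT((k-2)h)$ and
$\cT^\vee((k-3)h)$ are acyclic. Thus $h^0(\cO_Y)=1$ and $h^1(\cO_Y)=0$, while
$\chi(\cO_Y(h))=10$ and $\chi(\cO_Y(2h))=50$. Riemann--Roch gives the two
numbers.
\end{proof}

\section{B-Branes and Local Cohomology}\label{sec:branes}

Let $\fM$ be a smooth quotient stack with an R-charge action of $\C^*$ and a
function $w$ of charge 2. A \emph{brane} is an R-equivariant vector bundle with
an endomorphism of charge 1 whose square is $w$. Branes form a triangulated
category $D(\fM,w)$, which also contains the analogous coherent objects; see
\cite{ADS,BFK}. Morphisms from $\cF$ to $\cF'$ are computed by
$R\Gamma(\fM,\cH)$, where $\cH=\cF^\vee\otimes\cF'$. The complex $\cH$ is locally
contractible away from the critical locus of $w$.

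\subsection{Kn\"orrer Periodicity}
Let $j:M\hookrightarrow B$ be the zero locus of a transverse section of a bundle
$\cV^\vee$ on a smooth variety $B$. Let $w$ be the corresponding function on
$\Tot\cV$, and give the fibres R-charge 2. Pulling back to $\Tot\cV|_M$ and
pushing forward is an equivalence $\kappa:D(M)\to D(\Tot\cV,w)$ \cite{Shi}. As
observed in \cite{KRS}, base change to the zero section gives
\begin{equation}\label{eq:knorrer}
\kappa(\cM)|_B\simeq j_*\cM.
\end{equation}

\subsection{Removing a Stratum}
Let $\Sigma\subset\fM$ be smooth and closed, with normal bundle $\cN$. The local
cohomology $R\Gamma_\Sigma(\fM,\cH)$ has an exhaustive filtration whose quotients
are shifts of
\begin{equation}\label{eq:local}
R\Gamma(\Sigma,\cH\otimes\det\cN\otimes\Sym^j\cN),\qquad j\ge0.
\end{equation}
If these vanish, removing $\Sigma$ does not change $R\Gamma(\cH)$.

Let a one-parameter subgroup $\lambda$ fix a point $z$. The \emph{weights} at $z$
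of a brane or complex are those of $\lambda$ on the cohomology of its fibre. A
brane has no weights where $w(z)\neq0$. We call $\Sigma$ a
\emph{$\lambda$-stratum of width $\eta$} if $\Sigma=[\Sigma'/\Pi]$, where
\begin{itemize}
\item $\lambda$ lies in $\Pi$, and $\Pi$ is the semidirect product of a reductive
group centralizing $\lambda$ and a unipotent group with positive weights;
\item $\Sigma'$ is an affine bundle with positive weights over its
$\lambda$-fixed locus $Z$;
\item the weights of $\cN|_Z$ are negative, with sum $-\eta$.
\end{itemize}
Kempf--Ness strata are of this form.

\begin{lemma}[{\cite{Tel,HL}, \cite[Section 3]{BFK}}]\label{lem:HL}
Let $\Sigma$ be a $\lambda$-stratum of width $\eta$.
\begin{enumerate}
\item If all weights of $\cH$ on $Z$ are less than $\eta$, then
$R\Gamma_\Sigma(\cH)=0$.
\item If $\Sigma$ is a Kempf--Ness stratum, every brane on its complement extends
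to one whose weights on $Z$ lie in any prescribed set of $\eta$ consecutive
integers.
\end{enumerate}
\end{lemma}

We recall the reason for (1), since we use it for other strata too. Functions on
$\Sigma'$, cochains on the unipotent radical, and $\Sym\cN$ all have non-positive
weights. The components of $\cH|_Z$ of weight at least $\eta$ are acyclic on
fibres, hence locally contractible. So nothing of weight zero contributes to
\eqref{eq:local}.

\begin{lemma}\label{lem:BB}
Let $\C^*$ act on a smooth projective variety, and let $\cG$ be a bounded
equivariant complex. Split the normal bundle of each fixed component $Z$ as
$\cN^+\oplus\cN^-$ by the sign of the weights. For either choice of sign, every
weight of $R\Gamma(\cG)$ occurs in some
\[
C_Z^\pm(\cG)=R\Gamma\bigl(Z,\cG\otimes\det\cN^\pm\otimes\Sym\cN^\pm\otimes
\Sym(\cN^\mp)^\vee\bigr).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:local} to the Bia{\l}ynicki-Birula cells with normal directions
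$\cN^\pm$. Then filter by powers of the ideal of $Z$ in its cell. In each weight
these filtrations are finite.
\end{proof}

\section{Setting up the GLSM}\label{sec:glsm}

Let $\fX=[\Aff/G]$. Give $P$ R-charge 2 and $Q$ R-charge 0. We use two
one-parameter subgroups of $G$. The first, $\theta$, acts on $s_\pm$ with weights
$\pm1$ and trivially on $A$. The second, $\lambda$, acts on $S$ in the same way
and on $e_1,e_2,e_3$ with weights $-1,-1,1$. Put $V_\pm=V\otimes s_\pm$.

\subsection{The Kronecker Phase}\label{sec:plus}
The open substack where $Q$ is stable is $\fX_+=\Tot(F^\vee\otimes L)$. By
Kn\"orrer periodicity,
\begin{equation}\label{eq:DX}
D(X)\simeq D(\fX_+,w).
\end{equation}

Let $\Gr=G(3,W)$, with tautological bundle $\cU$ and quotient $\cR$ of rank 7.
The larger open substack where $Q:A\to W$ is injective is
\[
\fX_1=[\Tot_{\Gr}(\Lambda^2\cU\otimes L)/PGL(S)].
\]
The fixed components of $\theta$ on $\Gr$ are
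\[
Z_j=G(j,V_+)\times G(3-j,V_-),\qquad 0\le j\le3.
\]
The normal bundle of $Z_j$ has $(3-j)(5-j)$ weights $2$ and $j(2+j)$ weights
$-2$. The Weyl element of $SL(S)$ exchanges $Z_j$ and $Z_{3-j}$ and negates
weights.

The complement $\fX_1\setminus\fX_+$ consists of two Kempf--Ness strata
$\Sigma_3$ and $\Sigma_2$. They lie over the subspaces $U$ for which
$\max_{s\in S}\dim(U\cap V\otimes s)$ is 3 and 2, respectively. Their normal
bundles consist of the directions of weight $-2$ along $Z_3$ and $Z_2$, modulo
the direction of the $SL(S)$-orbit. So they are $\theta$-strata of widths 28 and
14. On $Z_3=G(3,V)$, the normal bundle of $\Sigma_3$ is
\begin{equation}\label{eq:N3}
\cN_3=(\cU^\vee\otimes V)/\cO,\qquad\det\cN_3=(\det\cU)^{-5}.
\end{equation}
The function $w$ vanishes on $\Sigma_3$.

\subsection{The Pfaffian Phase}\label{sec:minus}
Let $\fX_-$ be the open substack where $P$ has rank 3. There $P$ identifies
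$\Lambda^2A^\vee$ with $\cT$, and the stabilizer of $P$ in $G$ is $SL(S)$. So
$\fX_-$ is a bundle over $G(3,L)$ with fibre $[(\C^{15}\otimes S)/SL(S)]$.

Replace $SL(S)$ by the Borel subgroup preserving $\langle s_-\rangle$. This gives
a $\PP^1$-bundle $\widetilde\fX_-\to\fX_-$. Let $\fY\subset\widetilde\fX_-$ be
the open set $a\ne0$. A point of $\fY$ consists of a net, the line $[a]$, and the
vector $a\wedge b$. Hence, if $\xi$ is the relative hyperplane class,
\[
\fY=\Tot_{\PP(\cE)}\bigl((\cE/\cO(-\xi))\otimes\cO(-\xi-h)\bigr).
\]
Up to the centre of $GL(A)$, the R-charge fixes $P$ and scales $Q$ with weight 1.
So it acts on the fibres of this bundle with weight 2. The function
$w=\omega(a,b)$ is linear on the fibres, and the corresponding section vanishes
on
\[
M=\{(U,[a])\in\PP(\cE): a\in\ker\omega_U\}.
\]

By Proposition~\ref{prop:Y}, near $Y$ the form $\omega$ is the sum of a
non-degenerate form and a skew $3\times3$ matrix whose entries are normal
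coordinates to $Y$. So the section is transverse, and $\rho:M\to G(3,L)$ is the
blow-up of $Y$. Let $E$ be its exceptional divisor. The vector of Pfaffians
$\cO(-2h)\to\cE$ vanishes exactly on $Y$, so $\xi=2h-E$ on $M$. Kn\"orrer
periodicity gives
\begin{equation}\label{eq:DM}
\kappa:D(M)\simeq D(\fY,w).
\end{equation}

\section{Construction of the Functor}\label{sec:functor}

We construct a fully faithful functor $D(\fX_+,w)\to D(\fY,w)$ in five steps.

\subsection{Step 1: The Window}
For $0\neq v\in V$, let $z_v\in\Aff$ be the point with $P=0$, $Q_1=Q_2=0$ and
$Q_3=v\otimes s_+$. It is fixed by $\lambda$.

\begin{definition}
The \emph{window} $\cW\subset D(\fX,w)$ is the full subcategory of branes $\cF$
with the following properties.
\begin{enumerate}
\item[(W1)] The cohomology of the fibre of $\cF$ at the origin is a sum of
representations
\[
\Sch^\mu A\otimes\Sym^kS,\qquad 7\ge\mu_1\ge\mu_2\ge\mu_3\ge0,\quad k\le6.
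\]
\item[(W2)] At each $z_v$, the $\lambda$-weights of $\cF$ lie in $[-10,3]$.
\end{enumerate}
\end{definition}

A combination of the R-charge and the centre of $G$ contracts $\Aff$ to the
origin. By graded Nakayama, an object of $\cW$ thus has a representative whose
underlying bundle is a sum of the bundles in (W1). We always use such a
representative.

\begin{observation}\label{obs:weights}
Let $\cF,\cF'\in\cW$ and $\cH=\cF^\vee\otimes\cF'$. At any $\lambda$-fixed point
with $Q_3\ne0$, the $\lambda$-weights of $\cH$ lie in $[-13,13]$.
\end{observation}

\begin{proof}
We may assume that $w$ vanishes at the point. Scale $Q_1,Q_2$ to zero using
$GL(A)$, and at the same time scale $P$ to zero using the R-charge. This commutes
with $\lambda$ and has limit $z_v$. The claim follows from (W2) by
semicontinuity.
\end{proof}

In Steps 2 and 3, $\cH$ is as in this observation.

\subsection{Step 2: Restriction to the Kronecker Phase}

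\begin{proposition}\label{prop:ffplus}
The restriction $\cW\to D(\fX_+,w)$ is fully faithful.
\end{proposition}

\begin{proof}
Push a term of $\cH|_{\fX_1}$ down to $\Gr$. This tensors it with
$\Sym(\Lambda^2\cU^\vee\otimes L^\vee)$, and gives a sum of bundles
\[
\Sch^\alpha\cU^\vee\otimes\Sym^kS,\qquad\alpha_3\ge-7,\quad k\le12.
\]
These have no higher cohomology. By Hartogs' theorem,
$R\Gamma(\fX,\cH)=R\Gamma(\fX_1,\cH)$.

Next consider \eqref{eq:local} for $\Sigma_3$. It is built from the cohomology on
$G(3,V)$ of the bundles
\begin{equation}\label{eq:S3}
\Sch^\alpha\cU^\vee\otimes\det\cN_3\otimes\Sym^j\cN_3,\qquad\alpha_3\ge-7.
\end{equation}
Such a bundle occurs in $\theta$-weights at most $12-|\alpha|-28-2j$. Only weight
zero matters, so $|\alpha|\le-16-2j$. By \eqref{eq:N3}, the bundle \eqref{eq:S3}
has a resolution by sums of $\Sch^\beta\cU^\vee$ with $\beta_3\ge-2$ and
$|\beta|\le|\alpha|+15+j<0$. Then $\beta_3\in\{-2,-1\}$, so these bundles are
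acyclic.

Finally, $\Sigma_2$ has width 14. Its fixed points are conjugate to those in
Observation~\ref{obs:weights}, so Lemma~\ref{lem:HL}(1) applies.
\end{proof}

\subsection{Step 3: Restriction to the Pfaffian Phase}

\begin{proposition}\label{prop:ffminus}
The pullback $\cW\to D(\fY,w)$ is fully faithful.
\end{proposition}

\begin{proof}
We first remove $\fX\setminus\fX_-$ in five pieces, each closed in what remains,
without changing $R\Gamma(\cH)$. When $P$ has rank 2, we normalize $P_3=0$. The
line $\langle e_3\rangle$ is then determined by $P$, so the rank of
$Q_3\in V\otimes S$ is well defined.

\smallskip\noindent\emph{(a) $P=0$.}
This is a stratum of width 30 for the subgroup with weights $(-1,-1,-1)$ on $A$.
By (W1), the weights of $\cH$ are at most 21.

\smallskip\noindent\emph{(b) $\rk P=1$.}
Normalize $P_1=P_2=0$. This is a stratum of width 8 for the subgroup with weights
$(0,0,-1)$ on $A$. The weights of $\cH$ are at most 7.

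\smallskip\noindent\emph{(c) $\rk P=2$ and $Q_3=0$.}
Put $\ell=\langle e_3\rangle^\vee$ and $B=(A/e_3)^\vee$. The tensor $P$
identifies $B\otimes\ell$ with the tautological bundle $\cP$ on $G(2,L)$. Its
stabilizer in $GL(A)$ is $\C^*\ltimes(B\otimes\ell^{-1})$, where $\C^*$ scales
$\ell$. The remaining coordinates on the stratum lie in $B\otimes W$, and the
normal bundle is
\[
(\ell\otimes W)\oplus(\det B^\vee\otimes L/\cP).
\]
By (W1), the terms of $\cH$ are filtered by copies of
$\Sch^\gamma B\otimes\ell^c$ with $\gamma_1\le7$ and $c\ge-7$. These inequalities
persist after tensoring with the functions $\Sym(B^\vee\otimes W^\vee)$ and the
cochains $\Lambda(B^\vee\otimes\ell)$. So \eqref{eq:local} is built from bundles
\[
\det(L/\cP)\otimes\Sym^j(L/\cP)\otimes\Sch^\beta B\otimes\ell^{c'},
\qquad\beta_1\le4-j,\quad c'\ge3.
\]
Invariance under $\C^*$ forces $|\beta|=c'$. Then $\beta_1\ge2$ and
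$\Sch^\beta B\otimes\ell^{c'}=\Sch^\beta\cP$. In Bott's theorem on $G(2,L)$, the
relevant sequence is
\[
(j+1,1,1,\beta_1,\beta_2)+(4,3,2,1,0)=(j+5,4,3,\beta_1+1,\beta_2).
\]
As $2\le\beta_1\le4-j$, it has a repeated entry. So the bundle is acyclic.

\smallskip\noindent\emph{(d) $\rk P=2$ and $\rk Q_3=1$.}
Normalize $Q_3=v\otimes s_+$. The group preserving $\langle e_3\rangle$ and
$\langle s_+\rangle$ is the parabolic of $\lambda$. The coordinates $a_1,a_2$
have weight 2, and $v,b_1,b_2,P_1,P_2$ have weight 0. The normal directions
$P_3\in L/\cP$ and $b_3\in V/v$ have weight $-2$. This is a $\lambda$-stratum of
width 14, and Observation~\ref{obs:weights} applies.

\smallskip\noindent\emph{(e) $\rk P=2$ and $\rk Q_3=2$.}
At a critical point, both $P_1$ and $P_2$ would kill the plane
$\langle a_3,b_3\rangle$. As in Lemma~\ref{lem:unstable}, this contradicts (G2).
So $\cH$ is locally contractible near this piece.

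\smallskip
Thus restriction to $\fX_-$ is fully faithful on $\cW$. Pullback to the
$\PP^1$-bundle $\widetilde\fX_-$ is fully faithful as well. The complement
$\{a=0\}$ of $\fY$ is a $\theta^{-1}$-stratum of width 15, and by (W1) the
weights of $\cH$ there are at most 12.
\end{proof}

\subsection{Step 4: Extending a Brane over the Grassmannian}
It remains to lift branes from $\fX_+$ to $\cW$. We first extend them to $\fX_1$.
Along $\Sigma_3$ we need a condition finer than an interval of weights.

Write $Z=Z_3=G(3,V)$ and $\cQ=V/\cU$. By Kapranov \cite{Kap}, the bundles
$\Sch^\mu\cU$, for partitions with $\mu_1\le2$, form a full strong exceptional
collection on $Z$. Let $\cA_r\subset D(Z)$ be generated by those with
$|\mu|\le r$, and let $\cA^{>r}$ be generated by the others. Then $\cA_r=0$ for
$r<0$ and $\cA_r=D(Z)$ for $r\ge6$. We have $\RHom(\cA_r,\cA^{>r})=0$. Kapranov's
dual collection shows that
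\begin{equation}\label{eq:test}
\cG\in\cA_r\iff R\Gamma(\cG\otimes\Sch^\alpha\cQ^\vee)=0
\text{ for all partitions }\alpha\text{ with }\alpha_1\le3,\ |\alpha|>r.
\end{equation}
Moreover,
\begin{equation}\label{eq:mult}
\cA_r\otimes\cU\subset\cA_{r+1}.
\end{equation}
Indeed, let $\mu$ be any partition and let $\alpha_1\le3$. The Bott sequence of
$\Sch^\mu\cU\otimes\Sch^\alpha\cQ^\vee$ is
$(4-\mu_3,3-\mu_2,2-\mu_1,\alpha_1+1,\alpha_2)$. Its entries are at most 4. If
they are distinct, their sum is at most 10, and so $|\alpha|\le|\mu|$. By
\eqref{eq:test}, $\Sch^\mu\cU\in\cA_{|\mu|}$, which proves \eqref{eq:mult}.

For an $SL(S)$-equivariant complex $\cG$ on $\Gr$, let $\cG_n\in D(Z)$ be the
component of $\cG|_Z$ of $\theta$-weight $n$. Call $\cG$ \emph{admissible} if
$\cG_n\in\cA_{n+6}$ for all $n$. Put $\cG^\dagger=\cG^\vee\otimes(\det\cU)^7$.
Then $\cG^\dagger$ is admissible exactly when
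\begin{equation}\label{eq:dagger}
\cG_n^\vee\otimes(\det\cU)^7\in\cA_{27-n}\qquad\text{for all }n.
\end{equation}
A brane $\cF$ on $\fX_1$ restricts to a bounded equivariant complex $\bar\cF$ on
the zero section $\Gr$.

\begin{lemma}\label{lem:extend}
Every brane on $\fX_+$ extends to a brane $\cF$ on $\fX_1$ such that $\bar\cF$
and $\bar\cF^\dagger$ are admissible, and the weights of $\bar\cF$ lie in
$[-3,10]$ on $Z_2$ and in $[-10,3]$ on $Z_1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:HL}(2) twice. We obtain an extension with weights in
$[-3,10]$ on $Z_2$ and at most 21 on $Z$. The condition on $Z_1$ follows by Weyl
symmetry, and \eqref{eq:dagger} holds trivially. We now modify $\cF$ along
$\Sigma_3$ only.

Let $n$ be the least weight with $\bar\cF_n\notin\cA_{n+6}$. Necessarily $n<0$.
Take the triangle
\[
\cG'\to\bar\cF_n\to\cG,\qquad\cG'\in\cA_{n+6},\quad\cG\in\cA^{>n+6}.
\]
The stratum $\iota:\Sigma_3\hookrightarrow\fX_1$ is the quotient of
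$\Tot_Z(\Lambda^2\cU\otimes L)$ by a Borel subgroup of $PGL(S)$. Give $\cG$
weight $n$ and pull it back to $\Sigma_3$. Since $w$ vanishes there, $\iota_*\cG$
is an object of $D(\fX_1,w)$.

Filter $\RHom(\cF,\iota_*\cG)$ by the degree $i$ in $P$ and by the degree
$\epsilon\in\{0,1\}$ of cochains on the unipotent radical. The quotients are
shifts of
\[
\RHom_Z\bigl(\bar\cF_{n-2i-2\epsilon}\otimes\Sym^i(\Lambda^2\cU\otimes L),\
\cG\bigr).
\]
If $(i,\epsilon)\neq(0,0)$, the source lies in $\cA_{n+6}$, by \eqref{eq:mult}
and the choice of $n$. So those quotients vanish, and $\bar\cF_n\to\cG$ lifts to
a morphism $\cF\to\iota_*\cG$. Replace $\cF$ by the fibre of this morphism.

The restriction of $\iota_*\cG$ to $Z$ consists of the objects
$\cG\otimes\Lambda^i\cN_3^\vee[i]$ in weight $n+2i$, for $0\le i\le14$. So the
components of weight below $n$ are unchanged, and that of weight $n$ becomes
$\cG'$. Condition \eqref{eq:dagger} is preserved. Indeed,
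$\cG^\vee\otimes(\det\cU)^2\in\cA_{-n-1}$, and so by \eqref{eq:N3} and
\eqref{eq:mult},
\[
(\cG\otimes\Lambda^i\cN_3^\vee)^\vee\otimes(\det\cU)^7
=\cG^\vee\otimes(\det\cU)^2\otimes\Lambda^{14-i}\cN_3^\vee
\in\cA_{13-n-i}\subset\cA_{27-(n+2i)}.
\]
Each such step raises the least bad weight, so the process stops.
\end{proof}

\subsection{Step 5: Lifting to the Window}

\begin{proposition}\label{prop:surj}
The restriction $\cW\to D(\fX_+,w)$ is essentially surjective.
\end{proposition}

\begin{proof}
Take $\cF$ as in Lemma~\ref{lem:extend}. We extend it to $\fX$ by the
correspondence behind Kapranov's resolution of the diagonal; compare \cite{DS}.
Let
\[
\Gamma=\{(U,Q,P)\in\Gr\times\Aff: Q(A)\subset U\}.
\]
Pull $\cF$ back along $(U,Q,P)\mapsto(U,\Lambda^2Q(P))$, and push it forward to
$\Aff$. Both maps respect $w$. The second is proper, and is an isomorphism where
$Q$ is injective. So we obtain an extension $\widetilde\cF\in D(\fX,w)$ of $\cF$.

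The variety $\Gamma$ is cut out by a regular section of $A^\vee\otimes\cR$.
Restricting first to $P=0$, we see that the fibre of $\widetilde\cF$ at $(Q,0)$
is
\begin{equation}\label{eq:fibre}
R\Gamma\bigl(\Gr,\bar\cF\otimes\Lambda^\bullet(A\otimes\cR^\vee)\bigr),
\end{equation}
with the Koszul differential given by $Q$. We bound its weights with
Lemma~\ref{lem:BB}. By \eqref{eq:test}, \eqref{eq:mult} and admissibility, for
$\alpha_1\le3$ we have
\begin{equation}\label{eq:key}
R\Gamma\bigl(Z,\bar\cF_n\otimes\Sym^i(\cU\otimes V^\vee)\otimes
\Sch^\alpha\cQ^\vee\bigr)\ne0\ \Longrightarrow\ |\alpha|\le n+6+i.
\end{equation}
The same holds for $\bar\cF^\dagger$.

\smallskip\noindent\emph{Condition (W1).}
At $Q=0$, the complex \eqref{eq:fibre} is a sum of terms
$\Sch^\mu A\otimes R\Gamma(\bar\cF\otimes\Sch^\nu\cR^\vee)$. Here $\mu$ is as in
(W1) and $\nu$ is its transpose, so $\nu_1\le3$. It suffices to show that all
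$\theta$-weights are at least $-6$. We check this for each
$C^+_{Z_j}(\bar\cF\otimes\Sch^\nu\cR^\vee)$.

On $Z_j$, the weights of $\Sch^\nu\cR^\vee$ are at least $-3(5-j)$. So the lower
bound is $-10-12+16=-6$ for $j=1$, and $-3-9+6=-6$ for $j=2$.

On $Z_3$, we have $\cR^\vee=\cQ^\vee\oplus V_-^\vee$, with weights $-1$ and $1$.
So the contribution is a sum of groups as in \eqref{eq:key}, in weights at least
$n+2i-|\alpha|\ge-6$.

For $Z_0$, apply the Weyl element and then Serre duality on $Z_3$. This shows
that $C^+_{Z_0}(\cG)$ has the same weights as
$C^+_{Z_3}(\cG^\vee\otimes K_{\Gr})$ for any equivariant $\cG$. We have
$K_{\Gr}=(\det\cU)^{10}$ and $\det\cR=(\det\cU)^{-1}$. Hence
\[
(\bar\cF\otimes\Sch^\nu\cR^\vee)^\vee\otimes K_{\Gr}
=\bar\cF^\dagger\otimes\Sch^{\nu^c}\cR^\vee,
\]
where $\nu^c$ is the complement of $\nu$ in the $7\times3$ rectangle. The bound
for $Z_3$, applied to $\bar\cF^\dagger$, finishes this case.

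\smallskip\noindent\emph{Condition (W2).}
At $z_v$, the factor of the Koszul complex belonging to $e_3$ resolves the
structure sheaf of $\Gr^v=\{U\ni v\otimes s_+\}\simeq G(2,9)$. So
\eqref{eq:fibre} becomes
\[
R\Gamma\bigl(\Gr^v,\bar\cF\otimes
\Lambda^\bullet(\langle e_1,e_2\rangle\otimes\cR^\vee)\bigr).
\]
The fixed components are $Z_j^v=Z_j\cap\Gr^v$ for $j=1,2,3$. On $Z_j^v$, the
bundle $\langle e_1,e_2\rangle\otimes\cR^\vee$ has $2(5-j)$ weights $-2$ for
$\lambda$, and its other weights are zero. The ranks of $\cN^+$ and $\cN^-$ are
$(3-j)(5-j)$ and $(j-1)(2+j)$. We use $C^+$ for lower bounds and $C^-$ for upper
bounds:
\[
\begin{array}{c|c|c}
j&\text{lower bound}&\text{upper bound}\\\hline
1&-10-16+16=-10&3\\
2&-3-12+6=-9&10-8=2
\end{array}
\]

Now let $j=3$, so that $Z_3^v\simeq G(2,4)$. For $\alpha_1\le2$, the implication
\eqref{eq:key} remains true with $Z_3^v$ in place of $Z$ and $\cU/v$ in place of
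$\cU$. To see this, resolve $\cO_{Z_3^v}$ by $\Lambda^\bullet\cQ^\vee$, and
resolve $\Sym^i((\cU/v)\otimes V^\vee)$ by sums of
$\Sym^{i'}(\cU\otimes V^\vee)$ with $i'\le i$.

The contribution $C^+$ is a sum of these groups, with $\alpha_1\le2$, in weight
$n+2i-2|\alpha|$. For a non-zero group, this is at least $-6-|\alpha|\ge-10$.

The contribution $C^-$ is a sum of groups
\[
R\Gamma\bigl(Z_3^v,\bar\cF_n\otimes(\det\cU)^{-5}\otimes
\Sym^i((\cU/v)^\vee\otimes V)\otimes\Sch^\alpha\cQ^\vee\bigr)
\]
in weight $n-20-2i-2|\alpha|$. The canonical bundle of $Z_3^v$ is $(\det\cU)^4$.
So the Serre dual group is
\[
R\Gamma\bigl(Z_3^v,(\bar\cF^\dagger)_{21-n}\otimes
\Sym^i((\cU/v)\otimes V^\vee)\otimes\Sch^{\alpha^c}\cQ^\vee\bigr),
\]
where $\alpha^c$ is the complement of $\alpha$ in the $2\times2$ square. If it is
non-zero, then $4-|\alpha|\le27-n+i$. The weight is then at most
$3-i-|\alpha|\le3$. This proves (W2), so $\widetilde\cF\in\cW$.
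\end{proof}

\section{Proof of Equivalence}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:DX}, \eqref{eq:DM} and Propositions~\ref{prop:ffplus},
\ref{prop:ffminus} and \ref{prop:surj}, we have a fully faithful exact functor
\[
\Phi:D(X)\simeq\cW\longrightarrow D(\fY,w)\simeq D(M).
\]
Let $\cM\in D(M)$ correspond to $\cF\in\cW$. By \eqref{eq:knorrer}, the
pushforward of $\cM$ to $\PP(\cE)$ is $\cF|_{\PP(\cE)}$. By (W1), on each fibre
$\PP^{14}$ the terms of this complex are filtered by line bundles $\cO(k)$ with
$|k|\le6$. They become acyclic after twisting by $\cO(-7)$ or $\cO(-8)$. Put
$\cM'=\cM(-7\xi)$. Since $\xi=2h-E$, we get
\begin{equation}\label{eq:twovan}
R\rho_*\cM'=0,\qquad R\rho_*\cM'(E)=0.
\end{equation}

For $\cG\in D(Y)$, let $\Psi_k(\cG)$ be the pullback of $\cG$ to $E$, pushed
forward to $M$ and twisted by $\cO(kE)$. By Orlov's blow-up formula \cite{Orl},
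$\Psi_k$ is fully faithful, and the kernel of $R\rho_*$ is
$\langle\Psi_2D(Y),\Psi_1D(Y)\rangle$. So there is a triangle
$\Psi_1(\cG_1)\to\cM'\to\Psi_2(\cG_2)$. Twisting by $\cO(E)$ gives
$R\rho_*\cM'(E)=R\rho_*\Psi_3(\cG_2)$. As $E\to Y$ is a $\PP^2$-bundle, this is
the pushforward of $\cG_2$ from $Y$, up to a line bundle and a shift. By
\eqref{eq:twovan}, $\cG_2=0$.

Thus $\Phi$ lands in $\Psi_1D(Y)\otimes\cO(7\xi)$, and induces a fully faithful
exact functor $D(X)\to D(Y)$. Its image is admissible, because $X$ is smooth and
projective. As $Y$ is connected and $K_Y=0$, the category $D(Y)$ has no
non-trivial semi-orthogonal decomposition \cite{Bri99}. So the functor is an
equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Propositions~\ref{prop:X} and \ref{prop:Y} show that $X$ and $Y$ are Calabi--Yau
threefolds, and that $X$ has Picard rank 1 and torsion-free cohomology.
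Appendix~\ref{app:numbers} gives the remaining invariants of $X$. By
Theorem~\ref{thm:B}, the two threefolds have the same Hochschild homology, hence
the same Hodge numbers. Topological K-theory is also a derived invariant. For a
Calabi--Yau threefold, the torsion in $K^1$ is an extension of the Brauer group
by $H_1(-,\Z)$ \cite{Add}. So both groups vanish for $Y$, and $H^*(Y,\Z)$ is
torsion-free. The class $h$ generates $\Pic Y$ because 30 is cube-free.

A birational map between Calabi--Yau threefolds is an isomorphism in codimension
1. In Picard rank 1 it is therefore an isomorphism, and the degrees rule this
out. Finally, Appendix~\ref{app:pi1} shows that both fundamental groups are
solvable. Their abelianizations vanish, so they are trivial.
\end{proof}

\appendix

\section{The Numerical Invariants of $X$}\label{app:numbers}

We compute $\chi(X,\cV)$ for $\cV=H$, $H\otimes\Sym^2S$, $F$ and
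$F^\vee\otimes H$, using the Koszul complex with terms
$\cV\otimes\Lambda^k(F^\vee\otimes L)$. On $\Gr$, we have $F=\Lambda^2\cU^\vee$
and $H=(\det\cU)^{-2}$.

These terms have weights at most 10 on $Z_2$. On $Z_3$ their weights are less
than 28, except for $\cV=F$ and $k=15$. By Lemma~\ref{lem:HL}(1), their
cohomology on $N$ is the $SL(S)$-invariant part of their cohomology on $\Gr$. The
exceptional term is Serre dual to $F^\vee$, to which the lemma applies, and so it
is acyclic on both $N$ and $\Gr$.

Each summand $\Sch^\nu\cU^\vee$ that occurs has $\nu_1-\nu_2\le6$,
$\nu_2-\nu_3\le6$ and $|\nu|>-30$. By Bott's theorem, it is acyclic unless
$\nu_3\ge0$. The Euler characteristics on $\Gr$, as virtual
$SL(S)$-representations, are therefore
\begin{align*}
H:&\quad\Sch^{222}W-5\,\Sch^{211}W+10\,\Sym^2W+15\,\Lambda^2W-35,\\
F:&\quad\Lambda^2W-5,\\
F^\vee\otimes H:&\quad\Sch^{211}W-5\,W^{\otimes2}+15.
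\end{align*}
The multiplicity spaces of $\C$ and $\Sym^2S$ are listed below. A partition $\mu$
stands for $\Sch^\mu V$, and the total dimension follows the colon.
\[
\begin{array}{c|l|l}
&\C&\Sym^2S\\\hline
\Sym^2W&(11):10&(2):15\\
\Lambda^2W&(2):15&(11):10\\
\Sch^{211}W&(31),(211):150&(31),(22),(211),(1111):205\\
\Sch^{222}W&(411),(33),(2211):500&(42),(321),(3111),(222),(21111):825
\end{array}
\]
Hence $\chi(H)=40$, $\chi(H\otimes\Sym^2S)=100$, $\chi(F)=10$ and
$\chi(F^\vee\otimes H)=40$.

Let $t_1,t_2,t_3$ and $\pm\delta$ be the formal Chern roots of $A^\vee$ and $S$,
with rational coefficients. Put $\tau=\sum t_i=H/2$ and $p_k=\sum t_i^k$. In
K-theory,
\[
T_X=A^\vee\otimes W-\operatorname{End}A-\Sym^2S-5F.
\]
This gives
\[
2c_2=3\tau^2+p_2-22\delta^2,\qquad c_3=5p_3-5\tau p_2+10\tau\delta^2.
\]
Riemann--Roch turns the four Euler characteristics into the equations
\begin{gather*}
8\tau^3+\tau c_2=240,\qquad 120+8\tau\delta^2=100,\\
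3\tau p_2-p_3+\tau c_2=60,\qquad 6\tau^3+3\tau p_2+p_3+2\tau c_2=240.
\end{gather*}
Their unique solution is
\[
\tau^3=\tfrac{45}2,\qquad\tau p_2=\tau\delta^2=-\tfrac52,\qquad
p_3=-\tfrac{15}2.
\]
So $H^3=180$, $c_2\cdot H=120$ and $c_3=-50$. As $h^{1,1}=1$, we get
$h^{2,1}=26$. This agrees with the number of parameters,
$\dim G(5,15)-\dim PGL_5$.

\section{The Fundamental Groups}\label{app:pi1}

We now let $L$ vary in the simply connected 50-fold
$\mathbf B=G(5,\Sym^2V^\vee)$. Let $f:\cZ\to\mathbf B$ be the family of the $X$'s
or of the $Y$'s, and let $\pi$ be the fundamental group of a general fibre. Let
$\cZ^\circ$ be the open set of \emph{good} points, namely those where the
transversality in (G1), respectively in Lemma~\ref{lem:transverse}, holds. It is
smooth over $\mathbf B$ and irreducible.

\begin{lemma}\label{lem:curve}
Let $L$ be a general point of a prime divisor $\Delta\subset\mathbf B$. Then the
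bad locus of $f^{-1}(L)$ has dimension at most 1.
\end{lemma}

\begin{proof}
A bad point comes from a critical point $(Q,P)$ of $w$. For $X$, the matrix $Q$
is stable and $P\neq0$. For $Y$, the tensor $P$ has rank 3 and the columns of $Q$
are independent. The tensor $p=\sum m_i\otimes P_i$ lies in
$L^\perp\otimes L=T_L^\vee\mathbf B$, and it is the derivative of $w$ with
respect to $L$. As $w$ vanishes at critical points, $p$ annihilates the variation
of $L$ along any family of critical points. By generic smoothness, $p$ lies in
the conormal line of $\Delta$. So it is constant up to scale. Suppose now that
the bad locus contains a surface.

\emph{The case of $X$.} The pairs consisting of $L\in\Delta$ and a bad point have
at least 51 parameters. The surface lies in $N_R$, where $R\subset\Sym^2V$ is the
image of $p$. By the proof of Proposition~\ref{prop:X}, either $\dim R=1$, or $R$
is a pencil with a common factor.

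In the first case, take $P=(0,0,P_3)$. Then $P_3$ kills the entries of $Q_1$ and
$Q_2$. If these span a space of dimension $4,3,2,1$, the pair $(x,R)$ has at most
$20,18,14,8$ parameters, and $[P_3]$ has $0,2,5,9$. The space $L$ then varies in
$G(4,11)$, of dimension 28. The total is at most 48.

In the second case, take $P_3=0$. The pair $(x,R)$ has at most 16 parameters, and
for given $P$ the space $L$ varies in $G(3,10)$, of dimension 21. It suffices to
show that $[P]$ has at most 12 parameters, for then the total is at most 49. Both
$P_1$ and $P_2$ kill $a_3$ and $b_3$. If these are independent, there are at most
11 parameters. Otherwise take $(a_3,b_3)=(v,0)$, so that $(P_1,P_2)$ lies in a
space of dimension 20. By stability, the images $\bar a,\bar b\in(V/v)^2$ of the
columns are independent. The equations $P_1Q_2=P_2Q_1$ have the same rank as the
map $(u,u')\mapsto u\bar a+u'\bar b$ on $(V/v)^2$. By unique factorization its
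kernel has dimension at most 1. So there are at least 7 conditions, as required.

\emph{The case of $Y$.} We may assume (G2), and that $\dim L_v\le2$ for all
$v\neq0$, since these conditions fail in codimension 2 and 5. If $Q$ is stable,
then $p$ has rank 3 and determines the net. So along the surface $Q$ is unstable.
In the form of Lemma~\ref{lem:unstable},
\[
p=vb_1\otimes P_2-vb_2\otimes P_1\ne0.
\]
This determines $[v]$ up to two choices, then the pencil
$L_v=\langle P_1,P_2\rangle$, and then $(b_1,b_2)$ up to scale. So the surface is
the plane of all nets containing $L_v$. By \eqref{eq:crit}, for every $q\in L$
there is a vector $b_3$ with $qb_i=P_ib_3$ for $i=1,2$.

If $b_1,b_2$ are dependent, take $b_2=0$. Then $Lb_1\subset P_1(\ker P_2)$ has
dimension at most 1, which contradicts $\dim L_{b_1}\le2$. If they are
independent, the condition confines $L$ to a space of dimension at most $6+4$. We
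count the choices of $[v]$, $\langle b_1,b_2\rangle$, $[P_1,P_2]$ and $L$. There
are at most $4+6+19+15=44<\dim\Delta$ parameters, a contradiction.
\end{proof}

\begin{lemma}\label{lem:solv}
The group $\pi_1(\cZ^\circ)$ is solvable.
\end{lemma}

\begin{proof}
For $X$, the variety $\cZ$ is a $G(5,12)$-bundle over $N$. It is simply
connected, and its Picard group is generated by $H$ and $f^*\cO(1)$. So a prime
divisor missing the general fibre is the preimage of a divisor of $\mathbf B$. By
Lemma~\ref{lem:curve}, the complement of $\cZ^\circ$ contains no divisor. Thus
$\cZ^\circ$ is simply connected.

For $Y$, let $\Omega$ be the set of independent triples of quadrics on $V$ such
that $P_3$ is non-degenerate, $P_3^{-1}P_1$ has a cyclic vector, and $\omega_P$
has corank 3. It is a bundle over $GL_5/O_5$, whose fundamental group is
solvable. For $P_3=I$, equations \eqref{eq:crit} identify $\ker\omega_P$ with
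$\ker[P_1,P_2]$. The centralizer of $P_1$ consists of polynomials in $P_1$. So
$[P_1,-]$ maps symmetric matrices onto skew ones. The fibre of $\Omega$ is
therefore an affine bundle over the product of the space of cyclic symmetric
matrices and the space of skew matrices of rank 2. The first factor has
complement of codimension 2 in a vector space. The second is the punctured
Pl\"ucker cone over $G(2,5)$. Both are simply connected. So $\Omega$ is smooth of
dimension 42, with solvable fundamental group.

Call a net special if it contains a non-zero quadric of rank at most 2, or a
pencil with a common kernel vector. Each type forms an irreducible family of
codimension at least 4 in $G(3,15)$. Neither family lies in the locus where
$\omega$ has corank at least 3. To see this, take $P_3=I$,
$P_1=\operatorname{diag}(1,2,0,0,0)$, and $P_2$ general with zero last row and
column. So special nets have codimension at least 2 in $\Omega$.

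For a non-special net $U$, Lemma~\ref{lem:unstable} shows that each plane in
$\ker\omega_P$ gives a stable $Q$, whose minors are independent. These planes
form a $\PP^2$. So the spaces $L\supset U$ for which $U$ is bad have codimension
at least $6-2$. Hence an open subset of the frame bundle over $\cZ^\circ$ is
obtained from a $G(2,12)$-bundle over $\Omega$ by removing a set of codimension
at least 2. Its fundamental group is solvable, and it surjects onto
$\pi_1(\cZ^\circ)$.
\end{proof}

\begin{proposition}
The group $\pi$ is solvable.
\end{proposition}

\begin{proof}
Let $\mathbf B^\circ$ be the open set over which all points are good. Since
$f^{-1}(\mathbf B^\circ)\to\mathbf B^\circ$ is a fibration, there is a
homomorphism $\pi_1(f^{-1}\mathbf B^\circ)\to\operatorname{Aut}\pi$ that
restricts to conjugation on $\pi$.

Let $L$ be general in a divisor $\Delta$ of the complement. By
Lemma~\ref{lem:curve}, two general very ample divisors cut out a smooth curve of
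good points in $f^{-1}(L)$, and this curve meets every component. Over a small
disc transverse to $\Delta$, these curves form a topologically trivial family. By
the Lefschetz theorem, the fundamental group of a nearby curve surjects onto
$\pi$. So a meridian of any component of $f^{-1}(\Delta)\cap\cZ^\circ$ acts
trivially on $\pi$.

The homomorphism therefore factors through $\pi_1(\cZ^\circ)$. By
Lemma~\ref{lem:solv}, the group of inner automorphisms of $\pi$ is solvable, and
hence so is $\pi$.
\end{proof}

\end{document}
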